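\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{Elastic waves at every Weissenberg number in a two-dimensional viscoelastic Kolmogorov flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations, the Kolmogorov flow of an Oldroyd-B fluid carries elastic waves only above a critical Weissenberg number $Wi$ of order ten. We prove that in large domains there is no such threshold. For every $Wi>0$ and every polymer concentration, the equations without stress diffusion have exact travelling waves with zero mean velocity on all sufficiently large square tori, at zero or sufficiently small Reynolds number. On a torus with $N$ forcing periods the waves exist as soon as $N\,Wi^2$ exceeds a constant, and their velocity differs from the laminar one by an amount of order $1/(N\,Wi^2)$. We also prove that, among inertialess flows with weakly stretched polymers, the onset law $Wi\sim N^{-1/2}$ is sharp. The waves are sustained by the delayed response of the normal stress to a large-scale transverse velocity.
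\end{abstract}
\maketitle

\section{Introduction}

A polymer solution can flow in an unsteady and disordered way even when inertia is negligible \cite{GS00}. When the streamlines are straight, the transition to this elastic turbulence is organized by travelling waves, and the simplest setting in which to study them is the two-dimensional Kolmogorov flow. Boffetta \emph{et al.} \cite{BCMPV05} showed that this flow has a purely elastic linear instability. Berti and Boffetta \cite{BB10}, following \cite{BBBCM08}, simulated the Oldroyd-B model in a box with four forcing periods. Above $Wi\approx10$ they found propagating filaments, which they called elastic waves, and at larger $Wi$ oscillations and disorder.

The instability has since been identified as the centre mode \cite{KP24,LK25}, and the filaments as relatives of the arrowhead or narwhal states of channel flow \cite{PDK20,M22}. Lewy and Kerswell \cite{LK25} found the instability at all concentrations and showed that it is subcritical. In their example, with weak stress diffusion, finite-amplitude states persist down to about half the linear threshold. A period-doubling route to chaos is described in \cite{NGT25}, and the instability has recently been observed in the laboratory \cite{BCVPV26}. In all this work the waves need a Weissenberg number of order one or larger. Their theory rests on computation or on formal expansions, and we know of no published existence proof for a non-laminar wave of this flow.

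Here we prove that elastic waves exist at \emph{every} positive Weissenberg number and every concentration, once the periodic box is large enough and inertia is small enough. We also determine how the onset scales with the size of the box. The waves form a new family: they are smooth, oblique, long and fast, and their construction uses no instability of the laminar flow.

The mechanism is the following. A large-scale transverse velocity sweeps the fluid across the forcing pattern. This lowers the mean normal stress by an amount that is quadratic in the velocity and lags behind it. On planes oblique to the basic flow, a normal stress difference acts as a shear stress, so it can drive the large-scale motion that produced it. The viscous stress opposing that motion is of order $1/N$, so a weak elastic effect is enough.

The idea that a uniform sweep modifies a small-scale mean stress comes from the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS87}, where the stress is the Reynolds stress. Formal large-scale equations for the Kolmogorov flow near its linear threshold were derived in \cite{S85} and, with polymers, in \cite{B07}. We use the streamline coordinates familiar from water waves \cite{CS04} and the Leray--Schauder degree \cite{D85}.

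Section~\ref{sec:model} presents the model. Section~\ref{sec:results} states the two theorems and proves them, and Sec.~\ref{sec:concl} discusses their scope.

\section{Model}
\label{sec:model}

We take the Oldroyd-B model and the forcing of \cite{BB10}. Lengths are measured in units of the inverse forcing wavenumber, and times in units of the relaxation time of the conformation tensor $\bm\sigma$ ($\tau/2$ in the notation of \cite{BB10}). With $L_{il}=\partial u_i/\partial x_l$,
\begin{align}
\rho(\partial_t+\bm u\cdot\nabla)\bm u&=-\nabla p+\beta\Delta\bm u+(1-\beta)\nabla\cdot\bm\sigma+W\cos y\,\bm e_1,\qquad \nabla\cdot\bm u=0,\label{eq:mom}\\
(\partial_t+\bm u\cdot\nabla)\bm\sigma&=L\bm\sigma+\bm\sigma L^T-(\bm\sigma-\bm 1).\label{eq:conf}
\end{align}
In terms of the a priori parameters of \cite{BB10},
\[
W=Wi/2,\qquad \rho=Re/W,\qquad \beta=1/(1+\eta),
\]
where $\eta>0$ is proportional to the polymer concentration. The domain is the square torus of side $2\pi N$, with $N$ a positive integer. The mean velocity is conserved when $\rho>0$ and is a free constant when $\rho=0$. We always require it to vanish. The laminar solution is
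\[
\bm u_0=W\cos y\,\bm e_1,\qquad
\bm\sigma_0=\begin{pmatrix}1+2W^2\sin^2y&-W\sin y\\-W\sin y&1\end{pmatrix}.
\]

\section{Analysis and results}
\label{sec:results}

\subsection{Onset of travelling waves}

\begin{theorem}\label{th:exist}
Let $0<\beta<1$ and $W_0>0$. There are constants $C_1,C_2$, depending only on $\beta$ and $W_0$, with the following property. If
\[
0<W\le W_0,\qquad NW^2\ge C_1,\qquad 0\le\rho\le\frac1{C_1N^2},
\]
then \eqref{eq:mom}--\eqref{eq:conf} have a classical solution that depends only on $(x+\omega Nt,\,y)$, for some $\omega\in[0.37/\beta,\,1.74/\beta]$. Its mean velocity is zero, $\bm\sigma$ is positive definite, and
\begin{equation}\label{eq:size}
\frac1{C_2NW^2}\le\max|u_2|\le\max|\bm u-\bm u_0|\le\frac{C_2}{NW^2},\qquad
\max|\bm\sigma-\bm\sigma_0|\le\frac{C_2}{NW}.
\end{equation}
\end{theorem}

The average of $u_2$ over $x$ vanishes, so the lower bound shows that the solution really depends on $x$ and $t$.

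\begin{theorem}\label{th:none}
Let $0<\beta<1$ and $\rho=0$. There is $c_0>0$, depending only on $\beta$, such that if $NW^2\le c_0$, the laminar flow is the only classical solution defined for all $t\in\mathbb R$ that has zero mean velocity and $\sup|\bm\sigma-\bm1|\le c_0$.
\end{theorem}

For $W=(C_1/N)^{1/2}$ and $N$ large, the waves of Theorem~\ref{th:exist} (with $W_0=1$) have $|\bm\sigma-\bm1|=O(W)\le c_0$. Thus, in the class $|\bm\sigma-\bm1|\le c_0$, the infimum of the Weissenberg numbers that admit an inertialess non-laminar travelling wave lies between two positive multiples of $N^{-1/2}$.

We prove Theorem~\ref{th:exist} in three stages. First we reduce the equations, with error bounds, to one equation for the large-scale displacement. Then we show that its leading part has a solution that survives perturbation. Finally we combine the two results.

\subsection{Large-scale stress balance}
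\label{sec:reduction}

Until the choice of $j$ in Sec.~\ref{sec:assemble}, the constants $C$ and those implied by $O(\cdot)$ depend only on $\beta$. Let $j\ge1$ be an integer, let $\omega\in[0.37/\beta,1.74/\beta]$, and put
\[
\alpha=1/j,\qquad \mu=j/N,\qquad \kappa=\alpha W,\qquad c=\omega/\mu .
\]
We rescale the streamwise direction by setting
\[
X=\alpha x,\quad (U,V)=(\alpha u_1,u_2),\quad P=\alpha^2p,\quad
S=(A,B,D)=\big(\alpha^2(\sigma_{11}-1),\,\alpha\sigma_{12},\,\sigma_{22}-1\big).
\]
Write $G=(U_X,U_y,V_X,V_y)$ and $D_t=\partial_t+U\partial_X+V\partial_y$, and take the divergence of a matrix row by row. The equations become
\begin{equation}\label{eq:scaled}
(D_t+1)S=\ell(G)+\mathcal Q(G,S),\qquad
\rho D_t(U,\alpha^2V)=\operatorname{div}\{-P\bm1+T(G,S)+\kappa\sin y\,\bm e_1\otimes\bm e_2\},
\end{equation}
where
\begin{gather*}
\ell=(2\alpha^2U_X,\;U_y+\alpha^2V_X,\;2V_y),\qquad
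\mathcal Q=(2AU_X+2BU_y,\;AV_X+DU_y,\;2BV_X+2DV_y),\\
T=\beta\begin{pmatrix}\alpha^2U_X&U_y\\ \alpha^4V_X&\alpha^2V_y\end{pmatrix}
+(1-\beta)\begin{pmatrix}A&B\\ \alpha^2B&\alpha^2D\end{pmatrix}.
\end{gather*}

\emph{Streamline coordinates.} In the frame of the wave we write the streamlines as $y=z+Y$. All unknowns are $2\pi$-periodic functions of $z$ and of the phase $\theta=\mu(X+ct+z)$. The derivatives with respect to the coordinates $(X,z,t)$ are then
\[
\partial_1=\mu\partial_\theta,\qquad\partial_2=\partial_z+\mu\partial_\theta,\qquad\partial_t=\omega\partial_\theta,
\]
and $\partial_t$ has this meaning until the end of Sec.~\ref{sec:assemble}. Put $\phi=-cY$, $Z=(\partial_1Y,\partial_2Y)$, $J=1+\partial_2Y$, and
\[
U=\partial_2\phi/J,\qquad V=-\partial_1\phi/J .
\]
This velocity is incompressible. Its mean is zero, because the area element is $J\,dX\,dz$. The chain rule gives
\[
JD_t=\partial_t,\qquad J\operatorname{div}(f_1,f_2)=\partial_1(Jf_1)+\partial_2(f_2-f_1\partial_1Y).
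\]
Moreover $G$ is linear in the Hessian $H=(\partial_i\partial_l\phi)$, with coefficients polynomial in $Z$ and $1/J$. At $Z=0$ it equals $(H_{12},H_{22},-H_{11},-H_{12})$. We write $\ell(H)$, $\mathcal Q(H,S)$ and $T(H,S)$ for the values at this last gradient.

Let $\Div$ be the divergence built from $\partial_1,\partial_2$. After multiplication by $J$, Eqs.~\eqref{eq:scaled} are the case $\Theta=0$ of
\begin{equation}\label{eq:sys}
\begin{gathered}
(1+\partial_t)S=\ell(H)+\mathcal Q(H,S)+f_*,\\
\Div\big\{-P\bm1+T(H,S)+(\kappa\sin(z+Y)+\Theta)\,\bm e_1\otimes\bm e_2+g_*-\rho c\,(U,\alpha^2V)\otimes\bm e_1\big\}=0 .
\end{gathered}
\end{equation}
The geometric terms $f_*$ and $g_*$ are polynomials in $Z,1/J,H,S,P$, with coefficients bounded uniformly in $\alpha$. They vanish when $Z=0$ and when $(H,S,P)=0$. Nothing else about them is needed.

We have added an artificial zero-mean stress $\Theta(\theta)$. We shall prescribe the $z$-average $h(\theta)$ of $Y$, solve for everything else including $\Theta$, and finally choose $h$ and $\omega$ so that $\Theta=0$.

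\emph{Leading terms.} For $f=\sum f_{nm}e^{i(n\theta+mz)}$ let
\[
\|f\|=\sum(1+|n|+|m|)|f_{nm}| .
\]
This norm defines a Banach algebra of $C^1$ functions. We write $[f]$ for $f$ minus its mean. Let $h$ have zero mean and $\|h''\|\le1$, and put
\[
\mathcal R=(1+\beta\partial_t)^{-1},\qquad \mathcal V=(1+\beta\partial_t)(1+\partial_t)^{-1}.
\]

The response of the basic flow to a uniform sweep is
\[
B_0=-\kappa\mathcal R\sin(z+h),\qquad \phi_0=-(1+\partial_t)B_0,\qquad A_0=(2+\partial_t)(1+\partial_t)^{-1}B_0^2 .
\]
With $S_0=(A_0,B_0,0)$ and $H_0=\partial_z^2\phi_0\,\bm e_2\otimes\bm e_2$, it satisfies
\begin{equation}\label{eq:sweep}
(1+\partial_t)S_0=\ell(H_0)+\mathcal Q(H_0,S_0),\qquad
T(H_0,S_0)+\kappa\sin(z+h)\,\bm e_1\otimes\bm e_2=(1-\beta)(A_0,\alpha^2B_0)\otimes\bm e_1 .
\end{equation}
These fields are trigonometric polynomials in $z$. Together with their first two $\theta$-derivatives they are $O(\kappa)$ in norm. The part of $A_0$ that survives averaging over $z$ is balanced by
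\begin{equation}\label{eq:theta0}
\Theta_0=-(1-\beta)[\langle A_0\rangle_z]=-\tfrac12(1-\beta)\kappa^2(2+\partial_t)(1+\partial_t)^{-1}\big[(\mathcal Re^{ih})(\mathcal Re^{-ih})\big].
\end{equation}

The large-scale stream function $-ch$ has a Hessian $H_h$ with all entries equal to $-\omega\mu h''$. Put $S_h=(1+\partial_t)^{-1}\ell(H_h)$ and $T^h=T(H_h,S_h)$. On functions of $\theta$ alone $\partial_1=\partial_2$. Hence $-P_h\bm1+T^h+\Theta_h\,\bm e_1\otimes\bm e_2$ is divergence free if
\begin{equation}\label{eq:thetah}
P_h=T^h_{21}+T^h_{22},\qquad \Theta_h=P_h-T^h_{11}-T^h_{12}=(1+\alpha^2)^2\omega\mu\,\mathcal Vh''.
\end{equation}
The fields $H_h,S_h,P_h$ are $O(\mu)$.

We look for a solution of \eqref{eq:sys} in the form
\begin{equation}\label{eq:ansatz}
\phi=-ch+\phi_0+\phi_1,\quad S=S_0+S_h+S_1,\quad P=P_h+P_1,\quad\Theta=\Theta_0+\Theta_h+\Theta_1 .
\end{equation}
Here $\phi_1$ has no modes with $m=0$, and $P_1$ and $\Theta_1(\theta)$ have zero mean. Let $H_1$ be the Hessian of $\phi_1$, and give $\Xi=(\phi_1,S_1,P_1,\Theta_1)$ the norm $\|H_1\|+\|S_1\|+\|P_1\|+\|\Theta_1\|$.

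\begin{lemma}\label{lem:red}
Let $\delta>0$ be small enough, depending only on $\beta$, and suppose that
\begin{equation}\label{eq:small}
\kappa\le\delta,\qquad\mu\le\delta\alpha^4,\qquad\rho\le\delta\alpha^4\mu^2 .
\end{equation}
For every real zero-mean $h$ with $\|h''\|\le1/2$, system \eqref{eq:sys} has a real solution \eqref{eq:ansatz} with $\|\Xi\|\le C\delta\mu$. The remainder $\Xi$ is continuous in $(h,\omega)$ and Lipschitz in $h''$ with constant $C\delta\mu$. For $h=0$ the solution is independent of $\theta$, and $\Theta_1=0$.
\end{lemma}

\begin{proof}
Consider first the linear problem
\begin{equation}\label{eq:lin}
(1+\partial_t)S_1-\ell(H_1)=f,\qquad\Div\{-P_1\bm1+T(H_1,S_1)+\Theta_1\bm e_1\otimes\bm e_2+g\}=0 .
\end{equation}
The mode $(n,m)$ has wave vector $\xi=(n\mu,m+n\mu)$. The first equation gives $S_1$ in terms of $H_1$ and $f$. If $m=0$ and $n\ne0$, the two rows of the second equation give $P_1$ and $\Theta_1$, as in \eqref{eq:thetah}. If $m\ne0$, put $\tilde g=g+T(0,(1+\partial_t)^{-1}f)$. Eliminating the pressure leaves
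\[
\frac{1+i\beta\omega n}{1+i\omega n}\,(\alpha^2\xi_1^2+\xi_2^2)^2\,\phi_1=\xi_1\xi_2(\tilde g_{11}-\tilde g_{22})+\xi_2^2\tilde g_{12}-\xi_1^2\tilde g_{21},
\]
and $P_1$ is then bounded by the other stresses.

The first factor on the left has modulus at least $\beta$. The ratio $|\xi|^4/(\alpha^2\xi_1^2+\xi_2^2)^2$ never exceeds $\alpha^{-4}$, and it is at most $4$ if $|\xi_1|\le|\xi_2|$. If $|\xi_1|>|\xi_2|$, then $1\le|m|<2\mu|n|$, so that $\alpha^{-4}\le2|n|$ by \eqref{eq:small}. The ratio is therefore always at most $4+2|n|$. Since $(1+\partial_t)^{-1}$ gains a factor $1+|n|$, for any splitting $g=g^a+g^b$ we obtain
\begin{equation}\label{eq:linest}
\|\Xi\|\le C\big(\|f\|+\|g^a\|+\|\partial_\theta g^a\|+\alpha^{-4}\|g^b\|\big).
\end{equation}
Also $|\xi_1|+|\xi_2|\ge1$ for $m\neq0$, so $\|H_1\|$ controls $\phi_1$ and its first derivatives.

Now insert \eqref{eq:ansatz} in \eqref{eq:sys}. Define $\Psi$, with zero $z$-average, by
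\[
\partial_z\Psi=(1-\beta)(A_0-\langle A_0\rangle_z,\ \alpha^2B_0).
\]
Because $\partial_z=\partial_2-\partial_1$, the last tensor in \eqref{eq:sweep} plus $\Theta_0\bm e_1\otimes\bm e_2$ has the same divergence as $g_0=\mu\,\partial_\theta\Psi\otimes(\bm e_2-\bm e_1)$. Let $\tilde H_0$ be the full Hessian of $\phi_0$ minus $H_0$. Then \eqref{eq:sys} is exactly \eqref{eq:lin} with
\begin{align*}
f&=\ell(\tilde H_0)+\mathcal Q(H,S)-\mathcal Q(H_0,S_0)+f_*,\\
g&=g_0+T(\tilde H_0,0)+\kappa\{\sin(z+Y)-\sin(z+h)\}\bm e_1\otimes\bm e_2+g_*-\rho c\,(U,\alpha^2V)\otimes\bm e_1 .
\end{align*}

Allow $h$ and $\Xi$ to be complex, with $\|h''\|<1$ and $\|\Xi\|<\mu$. Then $U,V=O(1)$, and
\[
(H,S,P)=(H_0,S_0,0)+O(\mu),\qquad Y=h-\frac\mu\omega\phi_0+O(\mu^2),\qquad Z=Z_0+O(\mu^2),
\]
where $Z_0=\mu h'(1,1)-(\mu/\omega)\partial_z\phi_0\,\bm e_2$. Both $Z_0$ and $\partial_\theta Z_0$ are $O(\mu)$. It follows that $\|f\|\le C\mu(\kappa+\mu)$.

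Let $g^a$ be the sum of the following four terms:
\begin{itemize}
\item $g_0$;
\item the part of $T(\tilde H_0,0)$ that contains $\mu\partial_\theta\partial_z\phi_0$;
\item the forcing term, with $Y$ replaced by $h-\mu\phi_0/\omega$;
\item $g_*$ evaluated at $(Z_0,H_0,S_0,0)$.
\end{itemize}
Each of them, and its $\theta$-derivative, is $O(\mu\kappa)$. The rest, $g^b$, is $O(\mu^2+\rho/\mu)$.

By \eqref{eq:small} and \eqref{eq:linest}, solving \eqref{eq:lin} with these $f$ and $g$ defines a holomorphic map of $(\Xi,h)$ bounded by $C\delta\mu$. On the balls of half the radius, Cauchy's estimates give Lipschitz constants $C\delta$ in $\Xi$ and $C\delta\mu$ in $h''$. For small $\delta$ the map is a contraction of $\|\Xi\|\le\mu/2$, and its fixed point satisfies the stated bounds.

The map commutes with complex conjugation. It is continuous in $\omega$, because all the multipliers above are continuous in $\omega$ uniformly in $(n,m)$. For $h=0$ it preserves independence of $\theta$. This gives the remaining assertions.
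\end{proof}

\emph{The profile equation.} Put $q=\mathcal R\partial_th$, so that $h=\mathcal Rh+\beta q$. Then
\[
(1+\beta\partial_t)\{\mathcal R(h^2)-(\mathcal Rh)^2\}=h^2-(\mathcal Rh)^2-2\beta q\,\mathcal Rh=\beta^2q^2,
\]
and expanding the exponentials gives
\begin{equation}\label{eq:var}
(\mathcal Re^{ih})(\mathcal Re^{-ih})=1-\beta^2\mathcal R(q^2)+O(\|h''\|^3).
\end{equation}
Define
\begin{equation}\label{eq:K}
s=\beta\omega,\qquad\gamma=2\beta,\qquad K(s)=-\frac{is(1+is)^3}{\gamma+is},\qquad
\varepsilon=\frac{2(1+\alpha^2)^2\mu}{\omega(1-\beta)\beta^2\kappa^2},\qquad q=\varepsilon Q .
\end{equation}
Let $\mathcal X$ be the space of real zero-mean functions with $\|Q\|_3=\sum(1+|n|)^3|Q_n|<\infty$. Let $K_s^{-1}$ divide the $n$th Fourier coefficient by $K(ns)$.

By \eqref{eq:thetah},
\[
\Theta_h=(1+\alpha^2)^2\frac\mu\omega\,\partial_t(1+\beta\partial_t)^2(1+\partial_t)^{-1}q .
\]
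The inverse of this operator maps the norm $\|\cdot\|$ to $\|\cdot\|_3$ with bound $C/\mu$. Apply it to $\Theta$, use \eqref{eq:theta0} and \eqref{eq:var}, and divide by $\varepsilon$. The condition $\Theta=0$ becomes
\begin{equation}\label{eq:profile}
Q+\mathcal E(Q,s)=K_s^{-1}[Q^2].
\end{equation}
The error $\mathcal E$ collects $\Theta_1$ and the remainder in \eqref{eq:var}, which is holomorphic in $h$. For $R\ge1$ and $C\varepsilon R\le1$, it is continuous on $\|Q\|_3\le R$ and vanishes at $Q=0$. Its Lipschitz constant in $Q$ is at most $C(\delta+\varepsilon R^2)$.

\subsection{Wave profiles}

For $\beta=1/2$ and $\mathcal E=0$, Eq.~\eqref{eq:profile} is the travelling-wave form of the Kuramoto--Sivashinsky equation with dispersion \cite{K83}. Its solutions are not small, since the mean of $Q$ must vanish and the speed is not free. We find one by a degree argument in which the frequency $s$ is an unknown.

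Let $v$ be the positive root of $v^2+3(\gamma-1)v-\gamma=0$, and let $s_*=\sqrt v$. Then $\gamma=v(3-v)/(3v-1)$, and $0<\gamma<2$ gives $0.56<v<3$. For $s>0$,
\begin{equation}\label{eq:reim}
K(s)=\frac{s^2\{(3-\gamma)s^2+3\gamma-1\}+is(s^2-v)(s^2+\gamma/v)}{s^2+\gamma^2}.
\end{equation}
The argument of $K$ is
\[
\psi(s)=3\arctan s+\arctan(\gamma/s)-\pi\in(-\pi,\pi),
\]
and it has the sign of $s-s_*$. We write $K_n=K(ns)$.

\begin{lemma}\label{lem:symbol}
{\rm(i)} For $s_*/2\le s<s_*$ and $n\ge2$, the weights $w_n=n\Imag K_n/|\Imag K_1|$ satisfy $w_n\ge11n^2(n^2-4)/36$. In particular $w_3\ge13.75$, and $w_n\ge58.6,\ 160,\ 352$ for $n\ge4,\ 5,\ 6$ respectively.

At $s=s_*/2$ one has $K_2>0$. With $\chi_1=-\psi(s)$ and $\chi_3=\psi(3s)$, one also has:

{\rm(ii)} $\arctan\frac34\le\chi_1<59^\circ$ and $\arctan\frac5{12}\le\chi_3<35^\circ$;

{\rm(iii)} $2\le K_2/|K_1|\le7/2$;

{\rm(iv)} $3\Imag K_3/|K_3|^2\le0.3\,|\Imag K_1|/|K_1|^2$.
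\end{lemma}

\begin{proof}
(i) With $\Phi(s)=(s^2+\gamma/v)/(s^2+\gamma^2)$,
\[
w_n=n^2\,\frac{n^2s^2-v}{v-s^2}\,\frac{\Phi(ns)}{\Phi(s)}\ge\frac{n^2(n^2-4)}3\,\frac{\Phi(ns)}{\Phi(s)} .
\]
We have $\gamma/v-\gamma^2=(3-v)(v-1)^3/(3v-1)^2$. So $\Phi$ is nondecreasing if $v\le1$. If $v>1$ it decreases to $1$, and
\[
\frac{\Phi(ns)}{\Phi(s)}\ge\frac1{\Phi(s_*/2)}=1-\frac{4(3-v)(v-1)^3}{(3v-1)(3v^2-5v+12)}\ge\frac{11}{12}.
\]
The last step uses $(3-v)(v-1)\le1$ and
\[
(3v-1)(3v^2-5v+12)-48(v-1)^2=(3-v)(39v-9v^2-20)\ge0 .
\]

(ii) Since $\psi(s_*)=0$ and $\arctan(\gamma/s)$ decreases,
\[
\chi_1\le3\big(\arctan s_*-\arctan\tfrac12s_*\big)\le3\arctan\tfrac1{2\sqrt2}<59^\circ,\qquad
\chi_3\le3\big(\arctan\tfrac32s_*-\arctan s_*\big)\le3\arctan\tfrac1{2\sqrt6}<35^\circ .
\]
The real parts of $K_1$ and $K_3$ are thus positive, and \eqref{eq:reim} gives
\[
\tan\chi_1=\frac{3s_*}2\,\frac{3v^2-5v+12}{v^3-6v^2+21v+4},\qquad
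\tan\chi_3=\frac{5s_*}6\,\frac{27v^2-13v+12}{9v^3+42v^2-3v+4},
\]
with positive denominators. Hence $\tan\chi_1-\frac34$ and $\tan\chi_3-\frac5{12}$ are positive multiples of
\[
(s_*-1)^2(-s_*^4+4s_*^3+15s_*^2+16s_*-4)\quad\text{and}\quad(s_*-1)^2(-9s_*^4+36s_*^3+39s_*^2+16s_*-4),
\]
respectively. Both are nonnegative for $0.74<s_*<1.74$.

(iii) Let $\varphi=\arctan s_*\in(36.8^\circ,60^\circ)$, so that $\arctan(\gamma/s_*)=\pi-3\varphi$. Put $k=3-4\sin^2\varphi>0$. From $|K|^2=s^2(1+s^2)^3/(s^2+\gamma^2)$,
\[
\frac{K_2^2}{|K_1|^2}=\frac{1+3\sin^23\varphi}{(1-\frac34\sin^2\varphi)^3}=\frac{1+\frac94k^2-\frac34k^3}{(7+3k)^3/4096}.
\]
If $\varphi\ge45^\circ$, the denominator is below $1/4$. Otherwise the numerator exceeds $5/2$ and the denominator is below $1/2$. This proves the lower bound. For the upper bound, $49/4$ times the denominator minus the numerator is at least $0.02+k(1.31-1.69k+0.83k^2)>0$.

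(iv) The ratio $\{3\Imag K_3/|K_3|^2\}/\{|\Imag K_1|/|K_1|^2\}$ equals
\[
\frac53\,\frac{(27v^2-13v+12)(v+4)^3}{(3v^2-5v+12)(9v+4)^3}.
\]
It is at most $0.3$ for $0.56<v<3$, because
\begin{multline*}
9(3v^2-5v+12)(9v+4)^3-50(27v^2-13v+12)(v+4)^3\\
=v^2\{(v-1)^2(18333v+14555)+10309-167v\}+56576v-31488>0 .\qedhere
\end{multline*}
\end{proof}

Write $Q_n=\lambda p_n$, with $\lambda>0$, $p_1=1$, $p_0=0$ and $p_{-n}=\bar p_n$. Let $F_n=\sum_lp_lp_{n-l}$. We deform the equation $Q=K_s^{-1}[Q^2]$ into
\begin{equation}\label{eq:hom}
K_1=\lambda F_1,\qquad p_2=\lambda F_2/K_2,\qquad p_n=\vartheta\lambda F_n/K_n\quad(n\ge3),\qquad0\le\vartheta\le1 .
\end{equation}

\begin{lemma}\label{lem:apriori}
For the solutions of \eqref{eq:hom} with $s_*/2\le s\le s_*$, the quantities $\lambda$, $1/\lambda$ and $\|p\|_3$ are bounded uniformly in $s$ and $\vartheta$. There is no solution with $s=s_*$ or $s=s_*/2$.
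\end{lemma}

\begin{proof}
The identity $\int p^2p'\,d\theta=0$ reads
\begin{equation}\label{eq:flux}
\sum_{n\ge1}n\Imag(F_n\bar p_n)=0 .
\end{equation}
At $s=s_*$ we have $\Imag K_1=0$ and $\Imag K_n>0$ for $n\ge2$. Then \eqref{eq:flux} forces $p_n=0$ for $n\ge2$. This gives $F_1=0$, which is impossible.

For $s<s_*$ and $n\ge2$ put $\zeta_n=n\Imag(F_n\bar p_n)/|\Imag F_1|$. By \eqref{eq:hom} and \eqref{eq:flux},
\[
\zeta_n\ge w_n|p_n|^2\ge0,\qquad\sum_{n\ge2}\zeta_n=1 .
\]
Let
\[
a=|p_2|,\qquad b=|p_3|,\qquad d=|F_1|/2,\qquad\zeta=\zeta_3,\qquad r^2=\sum_{n\ge4}\zeta_n\le1-\zeta .
\]
With $E_i=\sum_{l\ge4}p_l\bar p_{l-i}$ we have
\begin{equation}\label{eq:F}
F_1=2(p_2+p_3\bar p_2+E_1),\qquad F_2=1+2p_3+2E_2,\qquad F_3=2(p_2+E_3).
\end{equation}
Lemma~\ref{lem:symbol}(i) gives $\sum_{l\ge3}|p_l|^2\le0.073$ and $\sum_{l\ge4}|p_l|^2\le r^2/58.6$. The Cauchy--Schwarz inequality with the weights $w_l$ then gives
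\begin{equation}\label{eq:E}
\begin{gathered}
b\le0.27\sqrt\zeta,\qquad|E_1|\le r\Big(\frac\zeta{805}+\frac{r^2}{9376}\Big)^{1/2}\le0.019,\\
|E_2|\le r\Big(\frac{a^2}{58.6}+\frac{0.073}{160}\Big)^{1/2}\le0.131\,r\,(a^2+0.027)^{1/2},\\
|E_3|\le r\Big(\frac1{58.6}+\frac{a^2}{160}+\frac{0.073}{352}\Big)^{1/2}\le r\,(0.132+0.024a^2).
\end{gathered}
\end{equation}
From \eqref{eq:hom}, \eqref{eq:F} and \eqref{eq:E},
\begin{equation}\label{eq:ad}
0.73a-0.019\le d\le1.27a+0.019,\qquad 2\frac{|K_2|}{|K_1|}\,ad=|F_2|\le1.584+0.262a .
\end{equation}

Hence $a$ is bounded, and so is $\sum|p_n|$. Therefore $\lambda=|K_1|/|F_1|$ is bounded below. It is also bounded above: if $a\ge0.1$ then $d>0.05$, and if $a\le0.1$ then $|F_2|>0.4$ and $\lambda=|K_2|a/|F_2|$. Since $|K_n|$ grows like $n^3$, Eq.~\eqref{eq:hom} now bounds $\|p\|_3$.

It remains to exclude $s=s_*/2$. There $\zeta_2=0$, so $\vartheta>0$ and $r^2=1-\zeta$. By Lemma~\ref{lem:symbol}(iii), $4ad\le|F_2|\le7ad$.

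\emph{Step 1: $r/4<a<0.8$.} By \eqref{eq:ad}, $2.92a^2-0.338a-1.584\le0$, so $a<0.8$. Consequently $|E_3|\le0.15r$ and $d<1.04$. If $a\le r/4$, then
\[
1\le|F_2|+2b+2|E_2|\le0.56(1-\zeta)+0.54\sqrt\zeta+0.12<0.82,
\]
a contradiction.

\emph{Step 2: $a\le(1-\zeta/3)d+0.04$.} By \eqref{eq:F},
\[
2p_2=F_1-p_3\bar F_3+2p_3\bar E_3-2E_1 .
\]
Here $F_1=2de^{-i\chi_1}$. The number $p_3\bar F_3$ is a nonnegative multiple of $e^{-i\chi_3}$, and its imaginary part is $-\frac23\zeta d\sin\chi_1$. Thus
\[
\frac{F_1-p_3\bar F_3}{2d}=(1-\zeta)e^{-i\chi_1}+\zeta\sin\chi_1\Big(\cot\chi_1-\tfrac13\cot\chi_3-\tfrac23i\Big).
\]
The coefficient of $\zeta$ in the last term has modulus at most $2/3$ exactly when $\cot\chi_1\le\cot\chi_3\le5\cot\chi_1$. This holds by Lemma~\ref{lem:symbol}(ii). Finally,
\[
b|E_3|+|E_1|\le0.0405\sqrt{\zeta(1-\zeta)}+0.019\le0.04 .
\]

\emph{Step 3: $d>1/3$.} The argument of $F_2$ is that of $p_2$, and the argument of $p_3$ is $\arg(p_2+E_3)-\chi_3$. Since $|E_3|\le0.6a$, the angle between $F_2$ and $p_3$ is below $37^\circ+35^\circ=72^\circ$. Hence
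\[
|F_2-2p_3|^2\le|F_2|^2-1.23\,|F_2|\,b+4b^2 .
\]
Suppose $d\le1/3$. Then $a\le0.374$, $|F_2|\le0.88$ and $2|E_2|<0.11$. The right-hand side above is convex in $|F_2|$. Because $b\le0.27$, it is at most $0.88^2$ both at $|F_2|=0$ and at $|F_2|=0.88$. So $1\le|F_2-2p_3|+2|E_2|<0.99$, a contradiction.

\emph{Step 4: $\zeta<1/2$.} By \eqref{eq:hom}, Lemma~\ref{lem:symbol}(iv) and Steps 2 and 3,
\[
\zeta\le0.3\,\frac{|F_3|^2}{|F_1|^2}\le0.3\Big(1-\frac\zeta3+0.12+0.45r\Big)^2 .
\]
For $\zeta\ge1/2$ the right-hand side is below $0.49$.

\emph{Step 5: contradiction.} Insert \eqref{eq:F} in the first three terms of \eqref{eq:flux}. The parts without $E_i$ cancel, and we are left with
\[
r^2d\sin\chi_1=-\Imag(E_1+2E_2\bar p_2+3E_3\bar p_3).
\]
Since $\zeta\le r^2$, Eq.~\eqref{eq:E} gives $|E_1|\le0.037r^2$, $b\le0.27r$ and $2a|E_2|\le0.262\,r(a^2+0.0135)$. As $\sin\chi_1\ge0.6$ and $r^2\ge1/2$, we obtain
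\[
0.6\,d\le0.15+0.282\,a^2/r .
\]
For $\zeta\le1/2$ one has $(1-\zeta/3)^4\le1-\zeta$, so Step 2 gives $a/\sqrt r\le d+0.048$. Therefore
\[
0.6\,d\le0.15+0.282\,(d+0.048)^2 .
\]
This inequality fails at $d=1/3$ and at $d=1.04$. By convexity it fails in between, which contradicts Steps 1 and 3.
\end{proof}

\begin{lemma}\label{lem:degree}
There are $R\ge1$ and $l_0,c_1>0$, depending only on $\beta$, with the following property. Let $\mathcal E$ be a continuous map from $\{\|Q\|_3\le R\}\times[s_*/2,s_*]$ to $\mathcal X$. Suppose that it vanishes at $Q=0$ and is Lipschitz in $Q$ with constant $l_0$. Then \eqref{eq:profile} has a solution $(Q,s)$ with $\|Q\|_3\le R$ and $Q_1\ge c_1$.
\end{lemma}

\begin{proof}
Regard \eqref{eq:hom} as an equation for $(s,\lambda,(p_n)_{n\ge2})$, the complex equation $K_1=\lambda F_1$ counting as two real ones. Since $1/K_n\to0$, it has the form identity minus compact. Let $\Omega$ be the product of $(s_*/2,s_*)$, a long interval $(c_1,c_2)$ with $c_1>0$, and a large ball. By Lemma~\ref{lem:apriori} there is no solution on $\partial\Omega$, so the Leray--Schauder degree does not depend on $\vartheta$.

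At $\vartheta=0$ we have $p_n=0$ for $n\ge3$ and $p_2=\lambda/K_2$. The degree therefore reduces to that of the planar map $(s,\lambda)\mapsto K_1-2\lambda^2/K_2$. Up to a factor that never vanishes, this map is
\[
\log\frac{|K_1K_2|}{2\lambda^2}+i\{\psi(s)+\psi(2s)\},
\]
whose imaginary part lies in $(-\pi,\pi)$. The real part has opposite signs at $\lambda=c_1$ and $\lambda=c_2$. The imaginary part has opposite signs at $s=s_*/2$ and $s=s_*$. The degree is thus $\pm1$. It follows that the equation with $\vartheta=1$ keeps a solution in $\Omega$ under every sufficiently small compact perturbation.

Choose $R$ larger than twice the norms of $Q$ and $K_s^{-1}[Q^2]$ on $\bar\Omega$. If $l_0\le1/2$ and $\|f\|_3\le R/2$, the contraction principle solves $Q+\mathcal E(Q,s)=f$ in the form $Q=f+\mathcal G(f,s)$. The map $\mathcal G$ is continuous, and $\|\mathcal G\|_3\le l_0R$. So \eqref{eq:profile} is equivalent to
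\[
Q=K_s^{-1}[Q^2]+\mathcal G\big(K_s^{-1}[Q^2],s\big).
\]
The last term is compact, and it is small when $l_0$ is small.
\end{proof}

\subsection{From profiles to exact waves}
\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
For $s\in[s_*/2,s_*]$, the frequency $\omega=s/\beta$ lies in the range allowed in Sec.~\ref{sec:reduction}. Fix $\delta$, depending only on $\beta$, so small that \eqref{eq:small} and $\varepsilon\le\delta$ make $\mathcal E$ satisfy the hypotheses of Lemma~\ref{lem:degree}.

Choose $j=\lceil W_0/\delta\rceil$, so that $\kappa\le\delta$. From now on constants may also depend on $W_0$. By \eqref{eq:K}, $\varepsilon$ is comparable to $j^3/(NW^2)$. The other two conditions in \eqref{eq:small} read $N\ge j^5/\delta$ and $\rho\le\delta/(j^2N^2)$. Since $N\ge NW^2/W_0^2$, all the requirements are met when $C_1$ is large.

Lemmas~\ref{lem:red} and~\ref{lem:degree} now give a solution of \eqref{eq:sys} with $\Theta=0$ and $\|h''\|\le C\varepsilon$. We have $J=1+O(\mu)>0$, and $H,S,P$ are $C^1$. Returning to the variables $(x,y)$ therefore gives a classical solution of \eqref{eq:mom}--\eqref{eq:conf} with zero mean velocity. Its phase is $\theta=(x+jz)/N+\omega t$, so it has period $2\pi N$ in $x$ and $y$ and depends only on $(x+\omega Nt,y)$.

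For $h=0$, Lemma~\ref{lem:red} yields a steady parallel flow with zero mean, which must be the laminar one. As functions of $(\theta,z)$, the fields $Y,U,V$ are Lipschitz in $h''$ with constant $C$. The stress $S$ is Lipschitz with constant $C(\kappa+\mu)\le C\kappa$. The laminar fields have gradients $O(\kappa)$. Hence
\[
|\bm u-\bm u_0|\le C\varepsilon,\qquad|\bm\sigma-\bm\sigma_0|\le CW\varepsilon,
\]
which are the upper bounds in \eqref{eq:size}. In the same way,
\begin{equation}\label{eq:shape}
u_2=\varepsilon\,(Q+sQ')(\theta)+O(\mu\varepsilon).
\end{equation}
Together with $Q_1\ge c_1$, this gives the lower bound once $C_1$ is large.

Finally, $\det\bm\sigma_0\ge1$ and $\operatorname{tr}\bm\sigma_0\le2+2W_0^2$, while $|\bm\sigma-\bm\sigma_0|\le C_2W_0/C_1$. Increasing $C_1$ once more makes $\bm\sigma$ positive definite.
\end{proof}

\subsection{Absence of waves below the onset}

\begin{proof}[Proof of Theorem~\ref{th:none}]
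Now $\partial_t$ is the ordinary time derivative, and constants depend only on $\beta$. Let $|f|_p$ be the supremum over time of the $L^p$ norm of $f$, taken with the normalized measure on the torus. Put
\[
\Sigma=\bm\sigma-\bm1,\qquad\Sigma_0=\bm\sigma_0-\bm1,\qquad\Sigma'=\Sigma-\Sigma_0,\qquad\bm w=\bm u-\bm u_0 .
\]

Let $\mathcal K\Sigma$ be the zero-mean incompressible solution of $\Delta\bm v-\nabla\pi+\eta\nabla\cdot\Sigma=0$. Then $\bm u=\bm u_0/\beta+\mathcal K\Sigma$ and $\bm w=\mathcal K\Sigma'$. Twice the strain rate of $\mathcal K\Sigma$ equals $-\eta\Pi\Sigma$, where $\Pi$ is the orthogonal projection in $L^2$ onto the strain rates of incompressible fields. In particular $\mathcal K\Pi=\mathcal K$.

By the Calder\'on--Zygmund and Sobolev inequalities and scaling, $\Pi$, $\nabla\mathcal K$ and $\mathcal K\nabla$ are bounded on $L^p$, $1<p<\infty$, uniformly in $N$. For $1<p\le2$, the operator $\mathcal K:L^p\to L^2$ has norm at most $C_pN$.

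Consider the evolution defined by $\mathcal L=\partial_t+\bm u\cdot\nabla+1+\eta\Pi$. Transport is an isometry on every $L^p$, and $\Pi\ge0$ on $L^2$. So over a time $t$ the evolution has norm at most $e^{-t}$ on $L^2$, and at most $e^{Ct}$ on $L^4$. By Riesz--Thorin interpolation it has norm at most $e^{-t/2}$ on $L^k$, for some $k>2$ that depends only on $\beta$.

Let $L_0$ and $L'$ be the gradients of $\bm u_0$ and $\bm w$. Equation \eqref{eq:conf} reads
\[
\mathcal L\Sigma=(L_0+L_0^T)/\beta+L\Sigma+\Sigma L^T .
\]
Duhamel's formula from $t=-\infty$ gives $|\Sigma|_k\le CW+Cc_0(W+|\Sigma|_k)$. Hence $|\Sigma|_k\le CW$ for small $c_0$.

Subtracting the laminar equation gives
\begin{equation}\label{eq:diff}
\mathcal L\Sigma'=-\bm w\cdot\nabla\Sigma_0+M,\qquad M=L'\Sigma+\Sigma L'^T+L_0\Sigma'+\Sigma'L_0^T .
\end{equation}
Here $|M|_2\le C(c_0+W)|\Sigma'|_2$. Since $W^2\le c_0$, Duhamel's formula in $L^2$ gives, for small $c_0$,
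\[
|\Sigma'|_2\le CW|\bm w|_2 .
\]

With $1/p=1/2+1/k$, H\"older's inequality also gives $|M|_p\le CW|\Sigma'|_2$. Applying $\mathcal K$ to \eqref{eq:diff},
\[
(\partial_t+1+\eta)\bm w=\mathcal K\{M-\nabla\cdot(\bm u_0\Sigma')-\nabla\cdot(\bm w\Sigma)\}.
\]
Therefore
\[
|\bm w|_2\le CNW|\Sigma'|_2+Cc_0|\bm w|_2\le C(NW^2+c_0)|\bm w|_2 .
\]
All these norms are finite because $\Sigma$ is bounded. For small $c_0$ we conclude that $\bm w=0$, and then that $\Sigma'=0$.
\end{proof}

\section{Summary and conclusions}
\label{sec:concl}

We have proved that the Kolmogorov flow of an Oldroyd-B fluid supports exact elastic waves at every Weissenberg number and every concentration, in large enough domains and at small enough Reynolds number. The thresholds found in \cite{BB10,LK25} are therefore not thresholds for the existence of waves in general. Among inertialess flows with weakly stretched polymers, the onset on a torus with $N$ forcing periods occurs at $Wi$ of order $N^{-1/2}$. It follows that at no $Wi>0$ is the inertialess laminar flow globally stable in large boxes. At fixed $Wi$, its basin of attraction omits states within a distance $O(1/N)$ in the maximum norm.

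The waves can be recognized by their form \eqref{eq:shape}. Their crests are oblique to the basic flow and their wavelength is proportional to the size of the box. Their period is set by the retardation time $\beta\tau/2$, so their phase speed grows like $N$. They are thus distinct from the filaments of \cite{BB10}, which move at a speed comparable to that of the fluid.

The results have limits. We have not evaluated the constants, so Theorem~\ref{th:exist} makes no claim about the box $N=4$ of \cite{BB10}. The admissible Reynolds number is of order $Wi/N^2$, and Theorem~\ref{th:none} does not exclude strongly stretched states. Whether the new waves are stable, and whether they connect to the arrowhead branch as $Wi$ increases, remain open questions.

\end{document}
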